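\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand\ex{\mathrm{ex}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}

\title{Short proofs of generalized Tur\'an results for intersecting cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_{r,s}$ be the union of two $r$-cliques with exactly $s$ common vertices. Gerbner and Patk\'os proved four theorems on the largest number of cliques, or of complete bipartite graphs, in an $n$-vertex $B_{r,s}$-free graph. We give short elementary proofs of all four. The only result we use without proof is Zykov's theorem on the number of cliques in $K_r$-free graphs.
\end{abstract}

\section{Introduction}

Tur\'an-type problems ask how dense a graph can be if it is \textit{$F$-free}, that is, if it has no subgraph isomorphic to $F$. In the generalized version, studied systematically since the work of Alon and Shikhelman \cite{AS}, density is measured by the number $\cN(H,G)$ of copies of a fixed graph $H$ in $G$. The maximum of $\cN(H,G)$ over $F$-free graphs on $n$ vertices is written $\ex(n,H,F)$. If $H$ is replaced by a family of graphs, the copies of all its members are counted together.

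Our forbidden graph is the \textit{generalized book} $B_{r,s}$, formed by two $r$-cliques that have exactly $s$ vertices in common. Thus $B_{r,0}=2K_r$, and $B_{3,1}$ is the bowtie. We write $T(n,q)$ for the balanced complete $q$-partite graph on $n$ vertices, and $T^+(n,q)$ for this graph with one more edge, placed in a smallest part. The join of two graphs is denoted by $\vee$. The degenerate expression $K_m\vee T(n-m,0)$ stands for $K_m$ together with $n-m$ isolated vertices. Cliques are identified with their vertex sets, and all parameters other than $n$ are fixed.

For large $n$, the maximum number of edges was found by Moon \cite{moon} when $s=0$, and in \cite{efgg,cgpw} when $s=1$. Liu and Wang \cite{LW} determined $\ex(n,K_r,B_{r,s})$ for $s\le 1$ and large $n$. Gerbner and Patk\'os \cite{GP} then counted other graphs and obtained the four theorems below, which we reprove.

\begin{thm}\label{disjoint}
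Let $r\ge 2$ and let $n$ be large.

(i) If $k<r$, then $\ex(n,K_k,2K_r)=\cN(K_k,K_1\vee T(n-1,r-1))$.

(ii) If $r\le k<2r$, then
\[\ex(n,\{K_k,\dots,K_{2r-1}\},2K_r)=\cN(K_k,K_{2k-2r+1}\vee T(n-2k+2r-1,2r-k-1)).\]
\end{thm}

The proof in \cite{GP} uses the removal lemma, the stability theorem of Ma and Qiu \cite{MQ}, and a theorem of Frankl on intersecting families. Gerbner \cite{Gdis} later treated any number of disjoint cliques by an elementary covering argument, and Helliar and Liu \cite{HL} counted cliques with large pairwise intersections using the Deza--Erd\H os--Frankl theorem. Our proof streamlines these two arguments and obtains both parts from one short lemma. The main simplifications concern the other three theorems.

\begin{thm}\label{large}
Let $r\ge 3$ and $s,t\ge 0$ with $s+t<r$.

(i) We have $\ex(n,K_{r+t},B_{r,s})=\Omega(n^{r-s-t-1})$.

(ii) If $2s+t+1\le r$, then $\ex(n,K_{r+t},B_{r,s})=\Theta(n^{r-s-t-1})$.

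(iii) If $t\ge 1$, $t+3<r$ and $n$ is large, then
\[\ex(n,K_{r+t},B_{r,1})=\cN(K_{r+t},K_{2t+2}\vee T(n-2t-2,r-t-2)).\]
\end{thm}

In \cite{GP}, part (ii) is stated for $2s+t+1<r$ and deduced from a theorem of Frankl and F\"uredi \cite{FF}, which rests on F\"uredi's structure theorem \cite{Fu}. Part (iii) also needs a decomposition taken from the proof in \cite{FF}, the Kruskal--Katona theorem, stability, and the Andr\'asfai--Erd\H os--S\'os theorem. We know of no later proof of (iii). Here a single random choice replaces the structure theorem in (ii). For (iii), we assign a small set to each vertex of large degree. Intersection of these sets turns out to be an equivalence relation, and one count over its classes gives the exact bound.

\begin{thm}\label{small}
If $k<r$ and $n$ is large, then $\ex(n,K_k,B_{r,1})=\cN(K_k,T^+(n,r-1))$.
\end{thm}

\begin{thm}\label{bowtie}
If $1\le a\le b$ and $n$ is large, then $\ex(n,K_{a,b},B_{3,1})=\cN(K_{a,b},T)$ for some $n$-vertex graph $T$ that is a complete bipartite graph plus one edge.
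\end{thm}

The original proofs use stability for Theorem \ref{small}, and a restricted symmetrization followed by a case analysis for Theorem \ref{bowtie}. Gerbner \cite{Gnon} has since proved a result of this shape for general $H$ under a stability hypothesis on $H$; see \cite{GH} for such stability results. We use neither tool. For Theorem \ref{small}, deleting a subgraph of bounded degree destroys every $K_r$, after which the parts can be read off as common neighborhoods. For Theorem \ref{bowtie}, they are read off from one vertex of maximum degree.

\section{Forbidding two disjoint cliques and counting cliques}

This section contains the proof of Theorem \ref{disjoint}. We first state the one theorem that we quote.

\begin{thm}[Zykov \cite{Z}]\label{zykov}
An $n$-vertex $K_{q+1}$-free graph has at most $\cN(K_j,T(n,q))$ copies of $K_j$, for every $j\ge 1$.
\end{thm}

The next observation, from \cite{GP}, supplies the constructions and turns the problem into one about set systems.

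\begin{proposition}\label{translate}
Let $r\ge2$ and $s,t\ge 0$ with $s+t<r$. Put
\[k=r+t,\qquad m=s+2t+1,\qquad p=k-m=r-s-t-1.\]
Then $K_m\vee T(n-m,p)$ is $B_{r,s}$-free. In any $B_{r,s}$-free graph, two $k$-cliques share fewer than $s$ or at least $m$ vertices.
\end{proposition}

\begin{proof}
Each $r$-clique of $K_m\vee T(n-m,p)$ has at least $r-p$ vertices in $K_m$, so any two share at least $2(r-p)-m=s+1$ vertices.

Suppose that two $k$-cliques share $s+j$ vertices, where $0\le j\le 2t$. Divide $j$ of these vertices into two groups of size at most $t$, and remove one group from each clique. What remains are two cliques of order at least $r$ with exactly $s$ common vertices, and they contain $B_{r,s}$.
\end{proof}

For $k=m+p$, let $f(n)=\cN(K_k,K_m\vee T(n-m,p))$, with $f(n)=0$ if $n<m$. For $n\ge m$ this is the product of the $p$ part sizes of $T(n-m,p)$. Hence $f(n)=\Theta(n^p)$, and $f(n)\le (n/p)^p$ if $p\ge1$.

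A family is \textit{$m$-intersecting} if any two members, equal or not, share at least $m$ elements. The following dichotomy is of a kind that goes back to Erd\H os, Ko and Rado \cite{EKR}; compare also \cite[Proposition 2.1]{Gdis}.

\begin{lemma}\label{cover}
Let $\cF$ be a nonempty $m$-intersecting family of $k$-sets. Then either some $m$-set lies in every member, or some set $X$ of size at most $k(k+1)$ meets every member in more than $m$ elements.
\end{lemma}

\begin{proof}
Choosing members one at a time so that their intersection shrinks, we find at most $k+1$ members whose intersection is $\bigcap\cF$. Let $X$ be their union, and suppose that $|F\cap X|\le m$ for some $F\in\cF$. Each chosen member shares at least $m$ elements with $F$, all of them in $X$. So $F\cap X$ is an $m$-set contained in every chosen member, and hence in $\bigcap\cF$.
\end{proof}

For cliques of order exactly $k$, the next lemma is a theorem of Helliar and Liu \cite{HL}.

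\begin{lemma}\label{ekr}
Let $k=m+p$ with $m\ge1$ and $p\ge 0$, and let $n$ be large. If the $k$-cliques of an $n$-vertex graph are $m$-intersecting, then the graph has at most $f(n)$ cliques of order at least $k$.
\end{lemma}

\begin{proof}
We may assume that there is a $k$-clique, and that $p\ge1$, since for $p=0$ this $k$-clique is the only one. Apply Lemma \ref{cover} to the $k$-cliques.

If all of them contain an $m$-set $A$, then there is no $(k+1)$-clique, because its $k$-subsets have no common vertex. So the common neighborhood of $A$ is $K_{p+1}$-free, and Theorem \ref{zykov} gives the bound $f(n)$.

Otherwise every $k$-clique, and therefore every larger clique, has fewer than $p$ vertices outside the bounded set $X$. There are only $O(n^{p-1})$ such sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
Part (ii) follows from Proposition \ref{translate}, with $s=0$ and $t=k-r$, and Lemma \ref{ekr}.

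In (i) we may assume $k\ge2$. The graph $K_1\vee T(n-1,r-1)$ is $2K_r$-free by Proposition \ref{translate} with $s=t=0$. Let $G$ be any $2K_r$-free graph on $n$ vertices. If $G-v$ is $K_r$-free for some $v$, then Theorem \ref{zykov}, applied to the $k$-cliques and the $(k-1)$-cliques of $G-v$, gives the required bound.

Otherwise Lemma \ref{cover} with $m=1$ yields a bounded set $X$ containing two vertices of every $r$-clique. As in \cite{Gdis}, we delete the edges inside $X$. The graph becomes $K_r$-free, so
\[\cN(K_k,G)\le \cN(K_k,T(n,r-1))+O(n^{k-2}).\]
On the other hand, $K_1\vee T(n-1,r-1)$ arises from $T(n,r-1)$ by joining a vertex of a largest part to the rest of that part, and this creates $\Omega(n^{k-1})$ new $k$-cliques.
\end{proof}

\section{Forbidding a generalized book and counting large cliques}

We now turn to Theorem \ref{large}, starting with the tools for part (ii). The first is a lemma of Frankl and Katona, whose short proof we include.

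\begin{lemma}[Frankl, Katona \cite{FK}]\label{fk}
Let $D_x$, $x\in B$, be subsets of a finite set $D$, not necessarily distinct. If $|B|>|D|$, then $|\bigcap_{x\in I}D_x|=|I|-1$ for some nonempty $I\subseteq B$.
\end{lemma}

\begin{proof}
We use induction on $|D|$. If some $D_x$ is empty, take $I=\{x\}$. Otherwise let $d(y)$ be the number of indices $x$ with $y\in D_x$. Summing over the pairs $(x,y)$ with $y\in D_x$, we get
\[\sum \frac1{|D_x|}=|B|>|D|\ge\sum\frac1{d(y)}.\]
So some such pair has $d(y)>|D_x|$. Apply induction, on the ground set $D_x\setminus\{y\}$, to the $d(y)-1$ sets $(D_z\cap D_x)\setminus\{y\}$ with $z\ne x$ and $y\in D_z$. If this gives the index set $I'$, then $I=I'\cup\{x\}$ works.
\end{proof}

The following bound is due to Frankl and F\"uredi \cite{FF}. We keep their plan of finding, in each member of a large subfamily, a small subset that determines it. However, the first paragraph of the proof takes the place of the structure theorem of \cite{Fu}. Another weakened form of that theorem appears in \cite{JJSW}.

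\begin{proposition}\label{gap}
Let $k=m+p$, $0\le s<m$ and $s\le p$. Let $\cF$ be a family of $k$-subsets of an $n$-set in which no two members have an intersection of size in $[s,m-1]$. Then $|\cF|\le k^{2^k}\binom np$.
\end{proposition}

\begin{proof}
Call a set $T$ \textit{bad} if $s\le|T|\le m-1$ and $T$ lies in some member. For each bad $T$, fix a member $F_T\supset T$ and pick $x_T\in F_T\setminus T$ uniformly and independently at random. Keep a member $F$ if $x_T\in F$ for all bad $T\subset F$. For each such $T$ we have $F\cap F_T\neq T$, so $x_T\in F$ with probability at least $1/k$. Hence for some outcome the family $\cF'$ of kept members has size at least $k^{-2^k}|\cF|$. No intersection $T$ of any number of kept members is bad, since all of them would contain $x_T\notin T$.

It remains to show that every $F\in\cF'$ has a $p$-subset lying in no other member of $\cF'$. Let $B\subseteq F$ be a minimal set lying in no other member of $\cF'$, and suppose that $|B|>p$. For each $x\in B$, minimality gives $F_x\in\cF'$ with $F_x\cap B=B\setminus\{x\}$. Fix $B_0\subseteq B$ of size $s+1$, and put
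\[E=F\cap\bigcap_{x\in B\setminus B_0}F_x.\]
Then $E\cap B=B_0$ and $|E\setminus B|\le k-|B|\le m-1$. Split $E\setminus B$ into sets $D$ and $R$ with $|D|\le s$ and $|R|\le m-1-s$. Apply Lemma \ref{fk} to the sets $F_x\cap D$, $x\in B_0$, to obtain $I\subseteq B_0$. The set $E\cap\bigcap_{x\in I}F_x$ has exactly $s+1-|I|$ elements in $B$, exactly $|I|-1$ in $D$, and at most $m-1-s$ in $R$. It is therefore bad, a contradiction.
\end{proof}

For part (iii) we use a version of the kernels of the delta-system method. Given a family $\cF$ of $k$-subsets of an $n$-set, call $T$ a \textit{kernel} if for every set $Y$ with $|Y|\le k$ there is $F\in\cF$ with $T\subseteq F$ and $F\cap Y\subseteq T$. Every member of $\cF$ is a kernel.

\begin{lemma}\label{kernel}
(i) The intersection of two kernels is the intersection of two members of $\cF$, possibly equal.

(ii) If $j<k$ and $v$ lies in no kernel of size at most $j$, then $v$ lies in at most $k^jn^{k-j-1}$ members of $\cF$.
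\end{lemma}

\begin{proof}
(i) Given kernels $T$ and $T'$, choose a member $F\supseteq T$ with $F\cap T'\subseteq T$, and then a member $F'\supseteq T'$ with $F'\cap F\subseteq T'$. Then $F\cap F'=T\cap T'$.

(ii) If $S$ is not a kernel, then there are at most $k$ elements outside $S$ such that every member containing $S$ contains one of them. So we can add an element to $S$ and retain at least a $1/k$ fraction of these members. Starting from $\{v\}$, we can do this $j$ times. The resulting $(j+1)$-set lies in at most $n^{k-j-1}$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $k,m,p$ be as in Proposition \ref{translate}. Its construction gives the lower bound $f(n)=\Theta(n^p)$, which proves (i) and the lower bounds in (ii) and (iii). Let $\cF$ be the family of $k$-cliques of an $n$-vertex $B_{r,s}$-free graph. The hypothesis of (ii) says that $s\le p$, so (ii) follows from Propositions \ref{translate} and \ref{gap}.

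In (iii) we have $s=1$, $m=2t+2\ge4$ and $p=r-t-2\ge2$. By Proposition \ref{translate} and Lemma \ref{kernel} (i), two kernels that meet share at least $m$ vertices. Call a vertex $v$ \textit{heavy} if it lies in a kernel of size at most $m+1$, and fix one such kernel $T_v$. Since $2m>m+1$,
\begin{equation}\label{meet}
\text{any two kernels that meet $T_v$ also meet each other.}
\end{equation}
Hence $T_v\cap T_w\ne\emptyset$ defines an equivalence relation on the heavy vertices.

Suppose that $v$ and $w$ are equivalent, and that $v\in F$ and $w\in F'$ for members $F,F'$. Using (\ref{meet}) twice, we see that $F$ meets $T_w$, and then that $F$ meets $F'$. So the members inside any class $W$ are $m$-intersecting. By Lemma \ref{ekr}, their number is at most $f(|W|)$ if $|W|$ is large, and at most $f(|W|)+O(1)$ in any case.

Let $U$ be a largest class, or $U=\emptyset$ if there is no heavy vertex. Put $u=|U|$ and $x=n-u$. If $x=0$ we are done, so let $x\ge1$. Every member of $\cF$ is of one of four types.
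\begin{itemize}
\item It lies inside $U$. There are at most $f(u)+O(1)$ of these.
\item It lies inside another class $W$. As $f(|W|)\le |W|u^{p-1}/p^p$, there are at most $xu^{p-1}/p^p+O(x)$ of these.
\item It contains a vertex that is not heavy. By Lemma \ref{kernel} (ii) with $j=m+1$, there are $O(xn^{p-2})$ of these.
\item It contains two inequivalent heavy vertices $v$ and $w$, with $v\notin U$. Then it contains at least $m$ vertices from each of the disjoint sets $T_v$ and $T_w$. There are at most $xn$ choices for $(v,w)$, so there are $O(xn\cdot n^{k-2m})=O(xn^{p-m+1})$ of these.
\end{itemize}
Altogether,
\[|\cF|\le f(u)+\frac{xu^{p-1}}{p^p}+O(xn^{p-2}).\]
For $0\le i<n$, both $f(i+1)-f(i)$ and $((i+1)^p-i^p)/p^p$ equal $(i/p)^{p-1}+O(n^{p-2})$. Summing over $u\le i<n$ gives $f(n)-f(u)=(n^p-u^p)/p^p+O(xn^{p-2})$. Since $u^p+xu^{p-1}=nu^{p-1}\le un^{p-1}$, we conclude that
\[f(n)-|\cF|\ge \frac{xn^{p-1}}{p^p}-O(xn^{p-2})>0.\qedhere\]
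\end{proof}

\section{Forbidding two cliques with one common vertex and counting small cliques}

Here we prove Theorem \ref{small}. We begin with two standard lemmas that also serve in the next section. The first is a form of Simonovits's progressive induction \cite{S}.

\begin{lemma}\label{mindeg}
Let $g$ be an integer-valued function with $\ex(n,H,F)>g(n)$ for infinitely many $n$. Then for infinitely many $n$ there is an $n$-vertex $F$-free graph with more than $g(n)$ copies of $H$ in which every vertex lies in at least $g(n)-g(n-1)$ copies.
\end{lemma}

\begin{proof}
Put $e(n)=\ex(n,H,F)-g(n)$. Infinitely many $n$ satisfy both $e(n)>0$ and $e(n)\ge e(n-1)$. Otherwise, beyond some $n_0$, the inequality $e(n)>0$ would force $e(n-1)\ge e(n)+1$, and iterating would give $e(n_0)>n-n_0$ for infinitely many $n$. For $n$ satisfying both conditions, each vertex of an extremal graph lies in at least $\ex(n,H,F)-\ex(n-1,H,F)\ge g(n)-g(n-1)$ copies.
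\end{proof}

From now on, asymptotic notation refers to a sequence of graphs with $n\to\infty$, and is uniform over the vertices. The second lemma is a greedy embedding of the kind used in \cite{GP,Gnon}.

\begin{lemma}\label{inside}
Let $r\ge3$, and let the vertex set of a $B_{r,1}$-free graph be partitioned into $V_1,\dots,V_{r-1}$, each of size $\Omega(n)$. Suppose that every vertex is adjacent to all but $o(n)$ vertices outside its part. Then for large $n$ one of the following holds.

(a) At most one edge lies inside a part.

(b) We have $r=3$, the only edges inside parts are $uv$ in $V_1$ and $u'v'$ in $V_2$, and $uu'$ and $vv'$ are non-edges.
\end{lemma}

\begin{proof}
Any bounded number of vertices outside $V_i$ have $\Omega(n)$ common neighbors in $V_i$. So a clique with two vertices in one part, and at most one in each other part, extends to an $r$-clique by new vertices that avoid any given bounded set.

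Let $e\ne e'$ be edges inside parts. If they share a vertex, extending both gives $B_{r,1}$. If they are disjoint and some part contains neither, pick in that part a common neighbor $w$ of their four endpoints. Extending $e\cup\{w\}$ and $e'\cup\{w\}$ again gives $B_{r,1}$.

So if (a) fails, then $r=3$ and each part contains exactly one edge. No endpoint of either edge is adjacent to both endpoints of the other, since it would be the center of a bowtie. Hence there are two disjoint non-edges between the two edges.
\end{proof}

A complete $(r-1)$-partite graph plus one edge is $B_{r,1}$-free, since all its $r$-cliques contain that edge. This gives the lower bounds in Theorems \ref{small} and \ref{bowtie}.

\begin{proof}[Proof of Theorem \ref{small}]
The case $k=1$ is trivial. Put $q=r-1$, so that $2\le k\le q$, and let $g(n)=\cN(K_k,T^+(n,q))$. If the theorem fails, Lemma \ref{mindeg} gives $B_{r,1}$-free graphs $G$ with more than $g(n)$ copies of $K_k$, in which each vertex lies in at least
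\[g(n)-g(n-1)=\binom{q-1}{k-1}\Big(\frac nq\Big)^{k-1}+O(n^{k-2})\]
copies.

Take a maximal family of pairwise disjoint $r$-cliques, and delete their edges to obtain $G'$. Every $r$-clique of $G$ meets one of the chosen cliques, and hence shares an edge with it. So $G'$ is $K_r$-free. The deleted edges form a graph of maximum degree at most $q$, so each vertex loses only $O(n^{k-2})$ of its $k$-cliques. By Theorem \ref{zykov} applied to its neighborhood, a vertex of degree $d$ in $G'$ lies in at most
\[\binom{q-1}{k-1}\Big(\frac d{q-1}\Big)^{k-1}+O(n^{k-2})\]
of the $k$-cliques of $G'$. Comparing the two estimates, we see that every vertex has at most $n/q+O(1)$ non-neighbors in $G'$.

In this paragraph we work in $G'$. Any $q-1$ vertices have at least $n/q-O(1)$ common neighbors, so there is a clique $\{v_1,\dots,v_q\}$. Let $U_i$ be the common neighborhood of the vertices $v_j$ with $j\ne i$. As there is no $K_{q+1}$, the sets $U_i$ are independent and pairwise disjoint. Thus each has size $n/q+O(1)$, and for some constant $C$, each vertex of $U_i$ has at most $C$ non-neighbors outside $U_i$. Each of the $O(1)$ vertices $w$ outside $\bigcup U_i$ has at most $qC$ neighbors in some $U_i$, since otherwise we could greedily pick a $q$-clique among its neighbors. Then $w$ has $O(1)$ non-neighbors outside this $U_i$, and we add $w$ to it.

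The resulting partition $V_1,\dots,V_q$ satisfies the hypotheses of Lemma \ref{inside} for $G$. In case (b) we have $k=q=2$, and $G$ has at most $|V_1||V_2|<g(n)$ edges, a contradiction. So $G$ is contained in a complete $q$-partite graph plus one edge, with parts of size $n/q+O(1)$.

If two parts of this graph differ in size by at least two, move a vertex not on the extra edge from a largest part to a smallest one. The number of $k$-cliques avoiding the extra edge grows by $\Omega(n^{k-2})$, while the number using it changes by $O(n^{k-3})$. So we may assume that the parts are balanced. The extra edge then lies in the most $k$-cliques when it is in a smallest part. Hence $\cN(K_k,G)\le g(n)$, a contradiction.
\end{proof}

\section{Forbidding the bowtie and counting complete bipartite graphs}

Finally we prove Theorem \ref{bowtie}. As in Erd\H os's proof of Tur\'an's theorem \cite{E}, we split the graph at the neighborhood of a vertex of maximum degree.

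Put $H=K_{a,b}$ and $h=a+b$. Let $c=1/(a!\,b!)$ if $a<b$, and $c=1/(2\,a!\,b!)$ if $a=b$. Define
\[P(x,y)=c(x^ay^b+x^by^a),\qquad D(x,y)=\frac{\partial P}{\partial y}(x,y),\qquad \lambda=\max_{0\le x\le1}P(x,1-x)>0.\]
The complete bipartite graph with parts of sizes $xn$ and $yn$ has $(P(x,y)+o(1))n^h$ copies of $H$. We have $D(0,y)=0$, and $D(x,y)$ is strictly increasing in $x\ge0$ when $y>0$. As $P$ is symmetric and homogeneous of degree $h$,
\begin{equation}\label{euler}
yD(x,y)+xD(y,x)=hP(x,y).
\end{equation}

\begin{lemma}\label{local}
Suppose that a vertex $w$ has degree at most $(x+o(1))n$, and that all but $o(n)$ of its neighbors have degree at most $(y+o(1))n$. Then $w$ lies in at most $(D(x,y)+o(1))n^{h-1}$ copies of $H$.
\end{lemma}

\begin{proof}
Only $o(n^{h-1})$ of these copies contain an exceptional neighbor. To count the others, choose the side not containing $w$ among the neighbors of $w$. Then choose the rest of the side of $w$ among the neighbors of one chosen vertex. If $a<b$, the coefficient of $n^{h-1}$ obtained is
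\[\frac{x^ay^{b-1}}{a!\,(b-1)!}+\frac{x^by^{a-1}}{b!\,(a-1)!}=D(x,y).\]
If $a=b$, only one of the two terms is needed, and it equals $D(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bowtie}]
Let $g(n)$ be the largest number of copies of $H$ in an $n$-vertex complete bipartite graph plus one edge, so that $g(n)=(\lambda+o(1))n^h$. By averaging, an optimal graph on $n-1$ vertices has a vertex, not on the extra edge, that lies in at least $(h\lambda-o(1))n^{h-1}$ copies. Duplicating it shows that $g(n)-g(n-1)\ge(h\lambda-o(1))n^{h-1}$. So if the theorem fails, Lemma \ref{mindeg} gives bowtie-free graphs $G$ with $\cN(H,G)>g(n)$ in which
\begin{equation}\label{many}
\text{every vertex lies in at least $(h\lambda-o(1))n^{h-1}$ copies of $H$.}
\end{equation}

Let $z$ be a vertex of maximum degree, let $B$ be its neighborhood, and put $A=V(G)\setminus B$. Passing to a subsequence, assume that $|A|/n\to\alpha$ and $|B|/n\to\beta=1-\alpha$. There are no two disjoint edges inside $B$, so removing at most two vertices from $B$ leaves an independent set $B'$. The vertices of $B'$ have degree at most $|A|+2$.

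Applying Lemma \ref{local} and (\ref{many}) to $z$ gives $D(\beta,\alpha)\ge h\lambda$, so $\beta>0$. Applying them to a vertex of $B'$ gives $D(\alpha,\beta)\ge h\lambda$, so $\alpha>0$. By (\ref{euler}), a weighted average of these two values is at most $h\lambda$. Hence
\[D(\alpha,\beta)=D(\beta,\alpha)=h\lambda.\]
Since $D$ is strictly increasing in its first variable, Lemma \ref{local} and (\ref{many}) now imply two facts.
\begin{itemize}
\item Every vertex has degree at least $(\alpha-o(1))n$.
\item A vertex with only $o(n)$ neighbors outside $B'$ has degree at least $(\beta-o(1))n$.
\end{itemize}

Let $V_1$ consist of the vertices with at least two neighbors in $B'$, and let $V_2$ consist of the others. Then $B'\subseteq V_2$. A vertex of $V_2$ has at most three neighbors in $B$, so by the first fact it is adjacent to all but $o(n)$ vertices of $A$. In particular, any two vertices $y,y'\in B'$ have all but $o(n)$ vertices of $A$ as common neighbors. It follows that $V_1$ and $V_2$ differ from $A$ and $B$, respectively, in $o(n)$ vertices.

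Let $w\in V_1$ have neighbors $y,y'\in B'$. At most one common neighbor of $y$ and $y'$ in $A$ is adjacent to $w$, as otherwise $w$ is the center of a bowtie. Thus $w$ has $o(n)$ neighbors in $A$, and by the second fact it is adjacent to all but $o(n)$ vertices of $B$.

So Lemma \ref{inside} applies to $V_1,V_2$. Case (a) gives $\cN(H,G)\le g(n)$ at once. In case (b), let $K$ be the complete bipartite graph with parts $V_1$ and $V_2$. We claim that $\cN(H,G)\le\cN(H,K)$.

If $a=1$, this holds because no vertex has larger degree in $G$ than in $K$. If $a\ge2$, then every edge of $H$ lies on a $4$-cycle, and a $4$-cycle in $G$ uses an even number of edges inside parts. So a copy of $H$ in $G$ that is not in $K$ contains all of $u,v,u',v'$, and there are $O(n^{h-4})$ such copies. On the other hand, the missing edge $uu'$ lies in $\Omega(n^{h-2})$ copies of $H$ in $K$. This proves the claim. Thus $\cN(H,G)\le g(n)$ in both cases, a contradiction.
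\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, C. Shikhelman, Many $T$ copies in $H$-free graphs, \textit{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{cgpw} G. Chen, R. J. Gould, F. Pfender, B. Wei, Extremal graphs for intersecting cliques, \textit{J. Combin. Theory Ser. B} 89 (2003), 159--171.

\bibitem{E} P. Erd\H os, On the graph theorem of Tur\'an (in Hungarian), \textit{Mat. Lapok} 21 (1970), 249--251.

\bibitem{efgg} P. Erd\H os, Z. F\"uredi, R. J. Gould, D. S. Gunderson, Extremal graphs for intersecting triangles, \textit{J. Combin. Theory Ser. B} 64 (1995), 89--100.

\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, Intersection theorems for systems of finite sets, \textit{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{FF} P. Frankl, Z. F\"uredi, Forbidding just one intersection, \textit{J. Combin. Theory Ser. A} 39 (1985), 160--176.

\bibitem{FK} P. Frankl, G. O. H. Katona, If the intersection of any $r$ sets has a size $\ne r-1$, \textit{Studia Sci. Math. Hungar.} 14 (1979), 47--49.

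\bibitem{Fu} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, \textit{Discrete Math.} 47 (1983), 129--132.

\bibitem{Gnon} D. Gerbner, Some exact results for non-degenerate generalized Tur\'an problems, arXiv:2209.03426.

\bibitem{Gdis} D. Gerbner, Generalized Tur\'an results for disjoint cliques, arXiv:2303.15964.

\bibitem{GH} D. Gerbner, H. Hama Karim, Stability from graph symmetrization arguments in generalized Tur\'an problems, arXiv:2303.17718.

\bibitem{GP} D. Gerbner, B. Patk\'os, Generalized Tur\'an results for intersecting cliques, arXiv:2105.07297.

\bibitem{HL} C. Helliar, X. Liu, A generalized Tur\'an extension of the Deza--Erd\H os--Frankl Theorem, arXiv:2404.02762.

\bibitem{JJSW} B. Janzer, Z. Jin, B. Sudakov, K. Wu, Sunflowers and Ramsey problems for restricted intersections, arXiv:2504.15264.

\bibitem{LW} E. L. L. Liu, J. Wang, The generalized Tur\'an problem of two intersecting cliques, arXiv:2101.08004.

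\bibitem{MQ} J. Ma, Y. Qiu, Some sharp results on the generalized Tur\'an numbers, arXiv:1802.01091.

\bibitem{moon} J. W. Moon, On independent complete subgraphs in a graph, \textit{Canad. J. Math.} 20 (1968), 95--102.

\bibitem{S} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \textit{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Z} A. A. Zykov, On some properties of linear complexes, \textit{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
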